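\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\ind}{\mathbf{1}}
\newcommand*{\op}{\mathrm{op}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Gaussian isoperimetry from the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bobkov and Ledoux, products of measures with a Poincar\'e inequality enjoy Talagrand's two-level concentration. We prove that they satisfy the Gaussian isoperimetric inequality itself, with exactly the Poincar\'e constant as variance, up to an $\ell_1$ correction of Talagrand's order. The leading constant is optimal for every measure. It follows that any Lipschitz function on such a product has the law of a Lipschitz function of one Gaussian variable, plus an error controlled by the largest partial gradient. We also determine all limit laws of vector-valued Lipschitz maps with vanishing partial gradients: they form the closure of the Lipschitz images of Gaussian measures.
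\end{abstract}

\maketitle

\section{Introduction}

This article is about the exact shape of concentration for product measures. We work on $(\RR^d)^n$, with the Euclidean norm $|x|$ and the mixed norm $\|x\|_{1,2}=\sum_{i=1}^n|x_i|$. Their unit balls are denoted by $B_2$ and $B_{1,2}$. Unless stated otherwise, $C$ is a universal constant which may change from line to line.

Recall that a probability measure $\mu$ on $\RR^d$ satisfies the Poincar\'e inequality with constant $C_P$ if
\begin{equation}\label{eq:P}
\Var_\mu(f)\le C_P\int_{\RR^d}|\nabla f|^2d\mu
\end{equation}
for all smooth $f$. We write $C_P(\mu)$ for the best constant. The inequality passes to products and gives exponential concentration, whatever the number of factors. For the exponential distribution, Talagrand \cite{Tal} discovered that more is true: one may enlarge sets by a much smaller Euclidean ball, provided that an $\ell_1$ ball is added. Maurey \cite{Mau} found a short proof, and Bobkov and Ledoux showed that \eqref{eq:P} alone is responsible for the phenomenon.

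\begin{theorem}[Bobkov--Ledoux \cite{BL}]\label{thm:BL}
If $\mu$ satisfies \eqref{eq:P} and $\mu^{\otimes n}(A)\ge\frac12$, then for $s\ge1$,
\[
\mu^{\otimes n}\Bigl(A+C\sqrt{C_P}\,\bigl(\sqrt s\,B_2+sB_{1,2}\bigr)\Bigr)\ge1-e^{-s}.
\]
\end{theorem}

Barthe and Strzelecki \cite{BS} extended this self-improvement to the Lata{\l}a--Oleszkiewicz inequalities \cite{LO}. There the second level is a ball of $\ell_r$ type, $1<r<2$, and the first level is again a multiple of $\sqrt s\,B_2$.

The first level is called Gaussian because of its rate. But the standard Gaussian measure $\gamma$ has a far more precise property. If $\Phi$ is the standard normal distribution function, the isoperimetric theorem of Borell \cite{Bor} and Sudakov--Tsirelson \cite{ST} reads
\begin{equation}\label{eq:iso}
\gamma(A)\ge\Phi(a)\quad\Longrightarrow\quad\gamma(A+tB_2)\ge\Phi(a+t),\qquad a\in\RR,\ t\ge0.
\end{equation}
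Bobkov \cite{Bob} gave a form of \eqref{eq:iso} which tensorizes. Barthe and Maurey \cite{BM} showed that a Gaussian isoperimetric inequality for the factors passes to the product. This hypothesis forces Gaussian tails and excludes the exponential law. For heavier tails, isoperimetric inequalities for products are known up to constants, under isoperimetric assumptions on the factors \cite{BH,BCR}.

In the other direction, Gozlan, Roberto and Samson \cite{GRS} deduced from the Central Limit Theorem that no dimension-free concentration profile of $\mu$ can be better than that of a Gaussian law of variance $C_P(\mu)$.

It is thus natural to ask whether this is the only obstruction at the first level. Once the second level is allowed for, does a Poincar\'e inequality imply \eqref{eq:iso} itself, with variance $C_P$?

\section{Main result and organization of the article}

The answer is positive. We say that a map $f$ on $(\RR^d)^n$, with values in $\RR$ or $\RR^k$, is \emph{$(L_2,L_1)$-Lipschitz} if
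\[
|f(x)-f(y)|\le\min\bigl\{L_2|x-y|,\ L_1\|x-y\|_{1,2}\bigr\}\quad\text{for all }x,y.
\]
For smooth real $f$ this means that $|\nabla f|\le L_2$ and $\max_i|\nabla_if|\le L_1$, where $\nabla_i$ is the gradient in $x_i\in\RR^d$. In a normalized sum of $n$ similar terms, $L_1/L_2$ is of order $n^{-1/2}$.

Throughout this section, $X=(X_1,\dots,X_n)$ consists of independent random vectors in $\RR^d$ whose laws satisfy \eqref{eq:P} with constant $C_P$. Nothing else is assumed about these laws.

\begin{theorem}\label{thm:main}
Let $f\colon(\RR^d)^n\to\RR$ be $(L_2,L_1)$-Lipschitz. Let $y,a\in\RR$ and $t\ge0$. If $\PP(f(X)\le y)\ge\Phi(a)$, then
\[
\PP\Bigl(f(X)\le y+\sqrt{C_P}\,L_2\,t+C\sqrt{C_P}\,L_1\bigl(1+|a|t+t^2\bigr)\Bigr)\ge\Phi(a+t).
\]
The constant $C$ is universal. In particular it depends neither on $n$ nor on $d$.
\end{theorem}

Here is the corresponding statement for sets.

\begin{corollary}\label{cor:sets}
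If $A$ is a Borel set with $\PP(X\in A)\ge\Phi(a)$, then for all $t\ge0$ and $\kappa\in(0,1]$,
\[
\PP\Bigl(X\in A+(1+\kappa)\sqrt{C_P}\,t\,B_2+\frac C\kappa\sqrt{C_P}\,\bigl(1+|a|t+t^2\bigr)B_{1,2}\Bigr)\ge\Phi(a+t).
\]
\end{corollary}

The next corollary turns the two levels of concentration into two summands. It is a nonlinear relative of the quantile couplings for sums of Koml\'os, Major and Tusn\'ady \cite{KMT}; see also Rio \cite{Rio}.

\begin{corollary}\label{cor:coupling}
Let $f$ be as in Theorem~\ref{thm:main} and let $Z$ be a standard normal variable. There are a random variable $Y$ with the law of $f(X)$, and a nondecreasing $\sqrt{C_P}L_2$-Lipschitz function $\psi\colon\RR\to\RR$, such that almost surely
\[
|Y-\psi(Z)|\le C\sqrt{C_P}\,L_1\,(1+Z^2).
\]
\end{corollary}

We also obtain the exact normal tail, with a correction of the form familiar from Cram\'er's theorem for sums.

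\begin{corollary}\label{cor:tail}
Let $f$ be as in Theorem~\ref{thm:main} and let $M$ be a median of $f(X)$. For all $t\ge0$,
\[
\PP\bigl(f(X)>M+\sqrt{C_P}\,L_2\,t\bigr)\le\bigl(1-\Phi(t)\bigr)\exp\Bigl(C\,\frac{L_1}{L_2}\,(1+t)^3\Bigr).
\]
\end{corollary}

Theorem~\ref{thm:main} contains both results recalled in the introduction. Corollary~\ref{cor:sets} with $a=0$ and $\kappa=1$ gives Theorem~\ref{thm:BL}. For Gaussian factors and $f(x)=\dist(n^{-1/2}\sum_ix_i,A)$, letting $n\to\infty$ gives \eqref{eq:iso}.

No term of the bound can be dispensed with.
\begin{itemize}
\item The leading coefficient $\sqrt{C_P(\mu)}$ is optimal for \emph{every} $\mu$; see Corollary~\ref{cor:opt}. For instance, it equals $2$ in Talagrand's setting.
\item The terms $|a|t$ and $t^2$ are needed for the exponential law with $n=1$, whose quantile of order $\Phi(z)$ grows like $z^2/2$.
\item The term $1$ is needed because \eqref{eq:P} does not imply Cheeger's inequality. The density proportional to $|x|^{1/2}e^{-|x|}$ is an example \cite{BH}.
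\end{itemize}

Our result should be compared with what the entropy method gives. The constant in the modified log-Sobolev inequality of \cite{BL} becomes optimal as the bound on the gradient tends to zero. So Herbst's argument already yields the bound $\exp(-(1+o(1))t^2/2)$ for the normalized deviation from the mean, as $tL_1/L_2\to0$. It does not give the function $\Phi$, and it does not give the exact growth of a set of prescribed measure. As far as we know, Theorem~\ref{thm:main} is new even for the exponential measure.

Our proof follows Bobkov's scheme of induction on the dimension \cite{Bob}. His functional inequality is false under \eqref{eq:P}. We write it in a quadratic form, with a weight which records the layer between two level sets, and we subtract a multiple of the binary entropy. The concavity of this correction absorbs all errors of third order.

\medskip

The article is organized as follows. Section~\ref{sec:prelim} contains two preliminary lemmas. In Section~\ref{sec:proof} we establish the functional inequality and deduce the results above. In Section~\ref{sec:limit} we turn to maps with values in $\RR^k$ and describe all their limit laws as $L_1\to0$. These laws depend on $\mu$ only through $C_P(\mu)$.

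\section{Preliminaries: two lemmas}\label{sec:prelim}

In this section $\mu$ is an absolutely continuous probability measure on $\RR^d$ with $C_P(\mu)\le1$, and $\EE$ denotes integration against $\mu$. By mollification, \eqref{eq:P} holds for bounded Lipschitz functions. Recall that two Lipschitz functions which agree on a Borel set have the same gradient a.e.\ on that set.

We call a bounded Borel function $h\ge0$ a \emph{majorant} of $u\colon\RR^d\to\RR$ if
\begin{equation}\label{eq:maj}
|u(x)-u(y)|\le|x-y|\,\bigl(h(x)+h(y)\bigr)\quad\text{whenever }|x-y|<1.
\end{equation}
This is a gradient in the sense of Haj{\l}asz \cite{Haj}, at unit scale. Because it is nonlocal, it can make up for the lack of a Cheeger inequality.

\begin{lemma}\label{lem:orlicz}
Let $v$ be a bounded Borel function with a majorant $\rho$, and assume that $\EE v=0$ and $\EE\rho=1$. Then $\EE|v|\le C$. Moreover, if $\Upsilon\colon[0,\infty)\to[0,\infty)$ is nondecreasing and $2\Upsilon(s)\le\Upsilon(2s)\le8\Upsilon(s)$ for all $s$, then
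\[
\EE\Upsilon(|v|)\le C\EE\Upsilon(|v|\wedge1)+C\EE\Upsilon(\rho)\ind_{\{\rho>4\}}.
\]
\end{lemma}

\begin{proof}
If two Borel sets $A,B$ are at distance at least $1$, then \eqref{eq:P} applied to $(1-\dist(\cdot,A))_+$ gives
\begin{equation}\label{eq:sep}
\mu(A)\mu(B)\le\mu\bigl((A\cup B)^c\bigr).
\end{equation}

Let $w\ge0$ be a bounded function with majorant $\rho$, and put $N(s)=\mu(w>s)$. Suppose that $N(s_0)\le\frac12$ for some $s_0\ge104$. For $s\ge s_0$ and $\lambda\ge8$ consider
\[
A=\{w>s+\lambda,\ \rho\le\lambda/2\},\qquad B=\{w\le s,\ \rho\le\lambda/2\}.
\]
By \eqref{eq:maj} these sets are at distance at least $1$. We have $e\coloneqq\mu(\rho>\lambda/2)\le\frac14$, so $\mu(B)\ge\frac14$. Thus \eqref{eq:sep} yields
\[
N(s+\lambda)-e\le4\bigl(N(s)-N(s+\lambda)+e\bigr),
\]
that is, $N(s+\lambda)\le\frac45N(s)+e$. We iterate this $13$ times with $\lambda=s/13$ and get
\[
N(2s)\le\tfrac1{16}N(s)+5\mu(26\rho>s),\qquad s\ge s_0.
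\]
Put $s_k=2^ks_0$ and $\Sigma=\sum_{k\ge0}\Upsilon(s_k)N(s_k)$, which is a finite sum. By the growth assumptions on $\Upsilon$,
\begin{align*}
\Sigma&\le\Upsilon(s_0)N(s_0)+\tfrac12\Sigma+40\sum_{k\ge0}\Upsilon(s_k)\mu(26\rho>s_k)\\
&\le\Upsilon(s_0)N(s_0)+\tfrac12\Sigma+80\EE\Upsilon(26\rho)\ind_{\{\rho>4\}}.
\end{align*}
Since $\EE\Upsilon(w)\le\EE\Upsilon(w\wedge s_0)+8\Sigma$, we obtain
\begin{equation}\label{eq:goodl}
\EE\Upsilon(w)\le17\EE\Upsilon(w\wedge s_0)+C\EE\Upsilon(\rho)\ind_{\{\rho>4\}}.
\end{equation}

First apply \eqref{eq:goodl} with $\Upsilon(s)=s$, $s_0=104$ and $w=(v-m)_\pm$, where $m$ is a median of $v$. This gives $\EE|v|\le2\EE|v-m|\le C$. By Markov's inequality we may then apply \eqref{eq:goodl} to $w=|v|$ with a universal $s_0$. Finally, $\Upsilon(w\wedge s_0)\le C\Upsilon(w\wedge1)$.
\end{proof}

We need two concave functions on $[0,1]$, the Gaussian isoperimetric function and the binary entropy:
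\[
I(u)=\Phi'\bigl(\Phi^{-1}(u)\bigr),\qquad R(u)=-u\log u-(1-u)\log(1-u).
\]
Both are symmetric about $\frac12$ and vanish at $0$ and $1$. They satisfy $I''=-1/I$ and $R''(u)=-1/(u(1-u))$.

For $u\le\frac12$, up to universal factors, $I(u)$ equals $u\sqrt{\log(1/u)}$, $R(u)$ equals $u\log(1/u)$, and $1+|\Phi^{-1}(u)|$ equals $\sqrt{\log(1/u)}$. Hence on $(0,1)$,
\begin{equation}\label{eq:IR}
I(u)^2\le Cu(1-u)R(u),\qquad R(u)\le C\bigl(1+|\Phi^{-1}(u)|\bigr)I(u).
\end{equation}

\begin{lemma}\label{lem:breg}
Fix $\bar u\in(0,\frac12]$. For $J\in\{I,R\}$ and $u\in[0,1]$, put
\[
D_J(u)=J(\bar u)+J'(\bar u)(u-\bar u)-J(u),\qquad\xi=|u-\bar u|/\bar u.
\]
Then
\begin{align}
|I(u)-I(\bar u)|&\le\xi I(\bar u),\label{eq:b1}\\
2I(\bar u)D_I(u)&\le\min\bigl\{(1+2\xi)(u-\bar u)^2,\ 4\xi I(\bar u)^2\bigr\},\label{eq:b2}\\
D_R(u)&\ge\tfrac14\bar u\,(\xi\wedge1)^2.\label{eq:b3}
\end{align}
\end{lemma}

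\begin{proof}
By concavity, the slope of any chord of $I$ issued from $\bar u$ lies between $-I(\bar u)/(1-\bar u)$ and $I(\bar u)/\bar u$. This gives \eqref{eq:b1}. It also gives $D_I(u)\le2\xi I(\bar u)$, which is the second bound in \eqref{eq:b2}.

Next, $D_I(u)=\int_{\bar u}^u\frac{u-s}{I(s)}\,ds$. If $\xi\le\frac12$, then $I(s)\ge(1-\xi)I(\bar u)$ on the range of integration, and $(1-\xi)^{-1}\le1+2\xi$. In any case concavity gives $I(s)\ge I(\bar u)|u-s|/|u-\bar u|$, so that $2I(\bar u)D_I(u)\le2(u-\bar u)^2$. This settles the case $\xi>\frac12$.

Finally, $-R''\ge1/(2\bar u)$ on $(0,2\bar u)$, and $D_R$ is increasing to the right of $\bar u$. This proves \eqref{eq:b3}.
\end{proof}

\section{Proof of the main result and its corollaries}\label{sec:proof}

For a large universal constant $K$, to be chosen below, define
\[
W(u,h)=\Bigl(\frac{I(u)^2}{h}-KR(u)\Bigr)_+,\qquad u\in[0,1],\ h\ge0.
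\]
Here and below $0/0=0$, and $x/0=\infty$ for $x>0$. The heart of the proof is the following inequality for one factor.

\begin{proposition}\label{prop:one}
There is a universal $K$ such that $W(u,h)=0$ whenever $h\ge u(1-u)$, and such that the following holds. Let $\mu$ be as in Section~\ref{sec:prelim}. Let $u\colon\RR^d\to[0,1]$ be Lipschitz, and let $h$ be a majorant of $u$ with $|\nabla u|\le h$ a.e. Then
\begin{equation}\label{eq:one}
W(\EE u,\EE h)\le\EE W(u,h)+\EE\frac{|\nabla u|^2}{h}.
\end{equation}
\end{proposition}

\begin{proof}
A small universal $\delta\le1/48$ will be fixed in Step~4. The constants $C$ in Steps 1--4 depend neither on $\delta$ nor on $K$. By \eqref{eq:IR}, if $K\ge C/\delta$, then $W(u,h)=0$ for $h\ge\delta u(1-u)$.

Write $\bar u=\EE u$ and $\bar h=\EE h$. We may assume that the right-hand side of \eqref{eq:one} is finite and, by symmetry, that $0<\bar u\le\frac12$. If $\bar h=0$, then $u$ is $\mu$-a.e.\ constant by \eqref{eq:P}, and \eqref{eq:one} is trivial. If $\bar h\ge\delta\bar u$, its left-hand side vanishes. So we assume that
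\[
0<\eta\coloneqq\bar h/\bar u<\delta.
\]

\emph{Step 1: rescaling.} Put
\[
\tau=\frac{I(\bar u)}{\bar h},\qquad v=\frac{u-\bar u}{\bar h},\qquad\rho=\frac h{\bar h},\qquad j=\frac{I(u)}{I(\bar u)},\qquad b=\frac{2I(\bar u)D_I(u)}{\bar h^2}.
\]
Then $\rho$ is a majorant of $v$, $|\nabla v|\le\rho$ a.e., $\EE v=0$ and $\EE\rho=1$. Since $I(\bar u)/\bar u\ge2I(\frac12)>\frac34$, we have $\tau\ge\frac3{4\eta}$. Lemma~\ref{lem:breg} with $\xi=\eta|v|$ gives
\begin{equation}\label{eq:jb}
j\le1+\eta|v|,\qquad b\le\min\bigl\{v^2+2\eta|v|^3,\ 4\eta\tau^2|v|\bigr\}.
\end{equation}
Let $\Upsilon(s)=s\min\{s^2,\tau^2\}$, and introduce the finite quantities
\[
\mathsf D=\EE\frac{|\nabla v|^2}{\rho},\qquad
\mathsf P=\tau^2\EE\frac{(\rho-j)^2}{\rho},\qquad
\mathsf Q=\EE(v^2\wedge1),\qquad
\mathsf U=\EE\Upsilon(|v|).
\]
Expanding the square shows that
\[
\frac{I(\bar u)^2}{\bar h}-\EE\frac{I(u)^2}{h}
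=2\tau\bigl(I(\bar u)-\EE I(u)\bigr)-\EE\frac{(I(u)-\tau h)^2}{h}
=\bar h\,(\EE b-\mathsf P).
\]
Also $\EE(|\nabla u|^2/h)=\bar h\,\mathsf D$, and \eqref{eq:b3} gives $R(\bar u)-\EE R(u)\ge\bar h\,\eta\,\mathsf Q/4$. Therefore it is enough to prove that
\begin{equation}\label{eq:goal}
\EE b\le\mathsf D+\mathsf P+C\eta\,\mathsf Q,
\end{equation}
and then to take $K$ large enough.

\emph{Step 2: reduction to a variance.} Let $w=\chi(v)$, where $\chi(0)=0$ and
\[
\chi'(s)=\bigl(1-16\eta(1+|s|)\bigr)_+.
\]
Then
\[
|w|\le\frac1{16\eta},\qquad|w|\le|v|,\qquad|v-w|\le\min\bigl\{|v|,\ 16\eta(|v|+v^2)\bigr\}.
\]
Where $|v|\le\tau$, we have $v^2-w^2\le32\eta(v^2+|v|^3)$ and $v^2\le(v^2\wedge1)+\Upsilon(|v|)$. Where $|v|>\tau$, \eqref{eq:jb} gives $b\le4\eta\Upsilon(|v|)$. Hence
\[
\EE b\le\EE w^2+C\eta(\mathsf Q+\mathsf U).
\]
Next, $\EE w=\EE(w-v)$. The set $\{|v|\le1\}$ contributes at most $32\eta\sqrt{\mathsf Q}$ to $\EE|w-v|$. Its complement contributes at most $32\eta\,\mathsf U$, and also at most $\EE|v|\le C$, by Lemma~\ref{lem:orlicz}. So $(\EE w)^2\le C\eta(\mathsf Q+\mathsf U)$, and
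\begin{equation}\label{eq:s2}
\EE b\le\Var_\mu(w)+C\eta(\mathsf Q+\mathsf U).
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} Let $S=\{\rho\le3\}$ and $\ell=1/(8\eta)\ge6$. The restriction of $w$ to $S$ is $\ell$-Lipschitz. For points at distance less than $1$ this follows from \eqref{eq:maj}, and for other points from $|w|\le\ell/2$. Extend this restriction to an $\ell$-Lipschitz function $\tilde w$ on $\RR^d$ with $|\tilde w|\le\ell/2$. Writing variances with two independent points and applying \eqref{eq:P} to $\tilde w$, we get
\[
\Var_\mu(w)\le\Var_\mu(\tilde w)+\ell^2\mu(S^c)\le\EE|\nabla w|^2\ind_S+2\ell^2\mu(S^c).
\]

Consider a point of $S^c$. If $j\le2$, then $(\rho-j)^2/\rho\ge\frac13$. If $j>2$, then $|v|>1/\eta$, and so $\Upsilon(|v|)\ge\frac9{16}\eta^{-3}$. Thus
\[
2\ell^2\mu(S^c)\le\frac1{32\eta^2}\Bigl(\frac{3\,\mathsf P}{\tau^2}+\frac{16}9\eta^3\,\mathsf U\Bigr)\le\frac16\,\mathsf P+\eta\,\mathsf U.
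\]

Now consider a point of $S$ where $\nabla w\ne0$, and let $\beta=\chi'(v)\in(0,1]$. By \eqref{eq:jb}, $\beta j\le\beta+\eta|v|\le1-16\eta$. Hence
\[
\beta^2\rho-1\le|\rho-j|-16\eta\le\frac{(\rho-j)^2}{64\eta}.
\]
Since $|\nabla v|\le\rho\le3$ and $9/(64\eta)\le\tau^2/2$, it follows that a.e.\ on $S$,
\[
|\nabla w|^2=\beta^2|\nabla v|^2\le\frac{|\nabla v|^2}{\rho}+\frac{\tau^2}2\,\frac{(\rho-j)^2}{\rho}.
\]
Altogether,
\begin{equation}\label{eq:s3}
\Var_\mu(w)\le\mathsf D+\tfrac23\,\mathsf P+\eta\,\mathsf U.
\end{equation}

\emph{Step 4: the cubic term.} The function $\Upsilon$ satisfies the assumptions of Lemma~\ref{lem:orlicz}, so
\[
\mathsf U\le C\,\mathsf Q+C\EE\Upsilon(\rho)\ind_{\{\rho>4\}}.
\]
Consider a point where $\rho>4$. If $\rho\ge2j$, then $\Upsilon(\rho)\le\tau^2\rho\le4\tau^2(\rho-j)^2/\rho$. Otherwise $\rho<2+2\eta|v|$, whence $\rho<4\eta|v|$. As $\Upsilon(s)/s$ is nondecreasing, this gives $\Upsilon(\rho)\le4\eta\Upsilon(|v|)$.

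Thus $\mathsf U\le C(\mathsf Q+\mathsf P+\eta\,\mathsf U)$, and for small $\delta$ we get $\mathsf U\le C(\mathsf Q+\mathsf P)$. Together with \eqref{eq:s2} and \eqref{eq:s3}, this yields
\[
\EE b\le\mathsf D+\bigl(\tfrac23+C\eta\bigr)\mathsf P+C\eta\,\mathsf Q.
\]
Decreasing $\delta$ once more, we obtain \eqref{eq:goal}.
\end{proof}

Inequality \eqref{eq:one} tensorizes with no loss.

\begin{proposition}\label{prop:tensor}
Let $\mu_1,\dots,\mu_n$ be as in Section~\ref{sec:prelim}, and let $\EE$ denote integration against their product. Let $F\colon(\RR^d)^n\to[0,1]$ be Lipschitz, and let $h\ge F(1-F)$ be bounded and Borel. Assume that $h$ is a majorant of $F$ in each variable $x_i$ separately, and that $\max_i|\nabla_iF|\le h$ a.e. Then
\[
W(\EE F,\EE h)\le\EE\frac{|\nabla F|^2}{h}.
\]
\end{proposition}

\begin{proof}
Let $\EE_{>i}$ denote integration in $x_{i+1},\dots,x_n$, and put $F_i=\EE_{>i}F$ and $h_i=\EE_{>i}h$. Condition \eqref{eq:maj} is preserved by averaging, so $h_i$ is a majorant of $F_i$ in the variable $x_i$. Almost everywhere we have $\nabla_iF_i=\EE_{>i}\nabla_iF$. Hence $|\nabla_iF_i|\le h_i$ and, by the Cauchy--Schwarz inequality,
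\[
\frac{|\nabla_iF_i|^2}{h_i}\le\EE_{>i}\frac{|\nabla_iF|^2}{h}.
\]
Apply Proposition~\ref{prop:one} in $x_i$ and integrate in the remaining variables:
\[
\EE W(F_{i-1},h_{i-1})\le\EE W(F_i,h_i)+\EE\frac{|\nabla_iF|^2}{h}.
\]
It remains to sum over $i$ and to note that $W(F_n,h_n)=W(F,h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that the $X_i$ have densities. By scaling we may suppose that $C_P=L_1=1$. For $s\in\RR$ let
\[
F_s=\min\{(s-f)_+,1\},\qquad h_s=\ind_{\{s-1<f<s\}},\qquad G(s)=\EE F_s(X).
\]
Let us check the assumptions of Proposition~\ref{prop:tensor}. Suppose that $x$ and $x'$ differ only in the $i$-th variable, with $|x_i-x_i'|<1$. Then $|F_s(x)-F_s(x')|\le|x_i-x_i'|<1$. If $h_s(x)=h_s(x')=0$, both values of $F_s$ lie in $\{0,1\}$, so they are equal. This proves \eqref{eq:maj}. Moreover $h_s\ge F_s(1-F_s)$, and a.e.\ $|\nabla_iF_s|\le h_s$ and $|\nabla F_s|^2\le L_2^2h_s$.

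The function $G$ is nondecreasing and Lipschitz, and $G'(s)=\EE h_s(X)$ for a.e.\ $s$. So Proposition~\ref{prop:tensor} shows that a.e.\ on the interval $\{0<G<1\}$,
\[
I(G)^2\le L_2^2\,(G')^2+K\,G'R(G).
\]
Either $I(G)\le L_2G'$, or the first term on the right is at most $L_2G'I(G)$. In both cases \eqref{eq:IR} gives
\begin{equation}\label{eq:ode}
I(G)\le\Bigl(L_2+C\bigl(1+|\Phi^{-1}(G)|\bigr)\Bigr)G'.
\end{equation}
Put $\Lambda(z)=\int_0^z\bigl(L_2+C(1+|r|)\bigr)dr$. By \eqref{eq:ode}, the locally Lipschitz function $\Lambda\circ\Phi^{-1}\circ G$ has derivative at least $1$ a.e.\ on that interval. Since $G(y+1)\ge\PP(f(X)\le y)\ge\Phi(a)$, we deduce that
\[
G\bigl(y+1+\Lambda(a+t)-\Lambda(a)\bigr)\ge\Phi(a+t).
\]
This is the assertion, because $\PP(f(X)\le s)\ge G(s)$ and
\[
1+\Lambda(a+t)-\Lambda(a)\le L_2t+C(1+|a|t+t^2).
\]

In the general case, add to each $X_i$ an independent Gaussian vector of covariance $\varepsilon\,\mathrm{Id}$, and call the result $X^\varepsilon$. The new factors have densities and satisfy \eqref{eq:P} with constant $C_P+\varepsilon$. Also $f(X^\varepsilon)\to f(X)$ in law as $\varepsilon\to0$. For $y'>y$, $a'<a$ and small $\varepsilon$, we have $\PP(f(X^\varepsilon)\le y')\ge\Phi(a')$. Apply the first part, let $\varepsilon\to0$, and then let $y'\downarrow y$ and $a'\uparrow a$.
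\end{proof}

In the proofs of the corollaries we normalize $C_P=1$. We shall use the norm
\begin{equation}\label{eq:norm}
N(z)=\inf\bigl\{L_2|z'|+L_1\|z''\|_{1,2}:\ z=z'+z''\bigr\}.
\end{equation}
A function is $(L_2,L_1)$-Lipschitz exactly when it is $1$-Lipschitz for $N$.

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
By inner regularity we may assume that $A$ is compact, and we may assume that $t>0$. Let $p=1+|a|t+t^2$. Take $L_2=1/t$ and $L_1=\kappa/(Cp)$, with $C$ from Theorem~\ref{thm:main}. The function $f(x)=\min_{x'\in A}N(x-x')$ vanishes on $A$, so $\PP(f(X)\le1+\kappa)\ge\Phi(a+t)$. Finally,
\[
\{f\le1+\kappa\}\subset A+(1+\kappa)\bigl(tB_2+C\kappa^{-1}p\,B_{1,2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coupling}]
Let $q(z)=\min\{y:\PP(f(X)\le y)\ge\Phi(z)\}$ and $Y=q(Z)$. Then $Y$ has the law of $f(X)$. Define
\[
\psi(z)=\begin{cases}
\inf_{0\le s\le z}\{q(s)+L_2(z-s)\}&\text{for }z\ge0,\\
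\sup_{z\le s\le0}\{q(s)-L_2(s-z)\}&\text{for }z\le0.
\end{cases}
\]
Since $q$ is nondecreasing, $\psi$ is nondecreasing and $L_2$-Lipschitz. By Theorem~\ref{thm:main}, for $s$ between $0$ and $z$,
\[
|q(z)-q(s)|\le L_2|z-s|+CL_1(1+z^2).
\]
Hence $|q(z)-\psi(z)|\le CL_1(1+z^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Let $s=\bigl(t-C(L_1/L_2)(1+t^2)\bigr)_+$. The probability in question is at most $1-\Phi(s)$. This follows from Theorem~\ref{thm:main} with $a=0$ if $s>0$, and from the definition of a median if $s=0$. Since $\Phi'/(1-\Phi)\le1+t$ on $[0,t]$, we have $1-\Phi(s)\le(1-\Phi(t))e^{(t-s)(1+t)}$.
\end{proof}

\section{On limit laws of Lipschitz maps}\label{sec:limit}

\subsection{Motivation}

In Gromov's approach to concentration \cite{Gro}, a space is observed through the images of its measure under Lipschitz maps into spaces of fixed dimension. Corollary~\ref{cor:coupling} says that the real observables of $\mu^{\otimes n}$ with small $L_1$ are nearly observables of a Gaussian space. For values in $\RR^k$ there is no quantile function, and isoperimetry no longer suffices. The conclusion nevertheless persists, and it has a converse.

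\subsection{Results}

Let $\mathcal G_k(\sigma)$ be the weak closure of the set of laws of $\psi(Z)$, where $Z$ is a standard Gaussian vector in some $\RR^N$ and $\psi\colon\RR^N\to\RR^k$ is $\sigma$-Lipschitz.

\begin{theorem}\label{thm:limit}
Let $\mu$ be a probability measure on $\RR^d$ with $0<C_P(\mu)<\infty$. For a probability measure $\nu$ on $\RR^k$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] There are $(1,\varepsilon_m)$-Lipschitz maps $f_m\colon(\RR^d)^{n_m}\to\RR^k$, with $\varepsilon_m\to0$, whose laws under $\mu^{\otimes n_m}$ converge weakly to $\nu$.
\item[(ii)] $\nu\in\mathcal G_k\bigl(\sqrt{C_P(\mu)}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:opt}
Let $\mu$ be as above. Suppose that the conclusion of Theorem~\ref{thm:main} holds for all $\mu^{\otimes n}$ with leading term $\sigma L_2t$ and with some finite constant in the second term. Then $\sigma\ge\sqrt{C_P(\mu)}$.
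\end{corollary}

The implication (ii)$\Rightarrow$(i) is a variant of the central limit argument of \cite{GRS}. For (i)$\Rightarrow$(ii) we adapt the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. The new point is to apply it to a map together with its derivative, so that the Lipschitz constant survives with no loss. The last step is in the spirit of the Lusin-type approximations of \cite{ABT}.

\subsection{Proofs}

By scaling we assume that $C_P(\mu)=1$.

\begin{proof}[Proof of (ii)$\Rightarrow$(i) and of Corollary~\ref{cor:opt}]
Fix $L>L'>1$. Truncation and cut-off show that there is a smooth compactly supported $\varphi$ with $\Var_\mu(\varphi)=1$ and $\int|\nabla\varphi|^2d\mu<L'^2$. Put
\[
S(x)=n^{-1/2}\sum_{i=1}^n\Bigl(\varphi(x_i)-\int\varphi\,d\mu\Bigr),\qquad\Omega=\{|\nabla S|\le L',\ |S|\le r\}.
\]
By the law of large numbers, $\mu^{\otimes n}(\Omega^c)\le r^{-2}+o(1)$ as $n\to\infty$. With $c$ depending only on $\varphi$, the Hessian of $S$ and each $\nabla_iS$ have norm at most $cn^{-1/2}$.

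Let $x,y\in\Omega$ and $x-y=z'+z''$. If $L|z'|\ge2r$, then $|S(x)-S(y)|\le L|z'|$. Otherwise, for $n$ large,
\[
|S(x)-S(x-z')|\le L'|z'|+cn^{-1/2}|z'|^2\le L|z'|,
\]
while $|S(x-z')-S(y)|\le cn^{-1/2}\|z''\|_{1,2}$. So on $\Omega$ the function $S$ is $1$-Lipschitz for the norm \eqref{eq:norm} with $(L_2,L_1)=(L,cn^{-1/2})$. Extend it from $\Omega$ with the same constant, and divide by $L$.

Now let $n\to\infty$, then $r\to\infty$, then $L\to1$. By the Central Limit Theorem and a diagonal argument, we obtain real $(1,o(1))$-Lipschitz functions which converge in law to a standard normal variable. Applying the hypothesis of Corollary~\ref{cor:opt} to them gives $\sigma\ge1$.

To get (i), take $N$ copies of these functions in disjoint groups of variables and compose with a $1$-Lipschitz $\psi$. A further diagonal argument covers the closure.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
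After mollification we may assume that each $f_m$ is smooth. We drop the index $m$. Fix $t>0$ and $q=\min\{3,1+e^t\}$. In this proof $C$ may depend on $k$ and $t$, and $o(1)$ refers to $m\to\infty$.

Let $\EE_i$ and $\Var_i$ refer to the variable $x_i$. For vector-valued functions, variances are summed over the components. Put
\[
\Delta_i=\mathrm{Id}-\EE_i,\qquad T_s=\prod_i(\EE_i+e^{-s}\Delta_i),\qquad g=T_tf.
\]
Thus $T_s$ resamples each variable independently with probability $1-e^{-s}$, and $g$ is $(1,\varepsilon)$-Lipschitz. By \eqref{eq:P}, $\sum_i\EE|\Delta_if|^2\le k$. The Hoeffding decomposition then gives $\Var(f)\le k$ and $\EE|f-g|^2\le kt$. In particular the means of the $f_m$ are bounded.

Applying \eqref{eq:P} to $|\Delta_if|^2$ in the variable $x_i$, we get $\EE_i|\Delta_if|^4\le(k+4)\varepsilon^2\EE_i|\Delta_if|^2$. So by H\"older's inequality,
\begin{equation}\label{eq:lind}
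\sum_i\EE|\Delta_if|^q\le C\varepsilon^{q-2}.
\end{equation}

\emph{Step 1: the conditional covariances.} Let $\Gamma=\sum_i\EE_i[\Delta_ig\otimes\Delta_ig]$, a random $k\times k$ matrix. We claim that $(\|\Gamma\|_{\op}-1)_+\to0$ in probability. By a net argument it is enough to consider $\langle\Gamma\theta,\theta\rangle$ for a fixed unit vector $\theta$.

Put $g_\theta=\langle g,\theta\rangle$, $f_\theta=\langle f,\theta\rangle$ and $Y_i=|\nabla_ig_\theta|^2$. Then $Y_i\le\varepsilon^2$ and $\sum_iY_i\le1$. By \eqref{eq:P},
\[
\langle\Gamma\theta,\theta\rangle\le\sum_i\EE_iY_i\le1-\sum_i\Delta_iY_i.
\]
The $\Delta_i$ are commuting orthogonal projections, so
\begin{align*}
\EE\Bigl(\sum_i\Delta_iY_i\Bigr)^2&=\sum_{i,j}\EE\bigl[(\Delta_i\Delta_jY_i)(\Delta_i\Delta_jY_j)\bigr]\le\sum_{i,j}\EE(\Delta_jY_i)^2\\
&\le\varepsilon^2+4\varepsilon^2\sum_i\sum_{j\ne i}\EE\Var_j(\nabla_ig_\theta).
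\end{align*}
Now $\nabla_ig_\theta$ equals $e^{-t}$ times the result of applying $T_t$ to $\nabla_if_\theta$ in the variables other than $x_i$. Since $le^{-2tl}\le1/t$ for all $l\ge0$, the Hoeffding decomposition bounds the inner sum by $t^{-1}\EE|\nabla_if_\theta|^2$. The total is at most $\varepsilon^2(1+4/t)$, which proves the claim.

\emph{Step 2: passing to Gaussian variables.} Let $(e_l)$ be an orthonormal basis of the mean zero functions in $L^2(\mu)$. Let $Z=(Z_{i,l})$ be independent standard normal variables, and let $P_s$ be their Ornstein--Uhlenbeck semigroup.

For a square integrable $U$ with values in a Hilbert space, let $U^{[j]}$ be obtained by replacing $e_l(x_i)$ with $Z_{i,l}$, for all $i\le j$, in the product expansion of $U$. For fixed $x_{j+1},\dots,x_n$ this is an isometry of $L^2$. In the first $j$ variables it transforms $T_s$ into $P_s$.

Put $Hg=(\EE_i[g\,e_l(x_i)])_{i,l}$, viewed as a Hilbert--Schmidt operator with values in $\RR^k$, and let $U=(g,Hg)$. Then $(Hg)(Hg)^*=\Gamma$. Moreover $U^{[n]}=(\tilde g,D\tilde g)$, where $\tilde g=g^{[n]}$ and $D$ is the derivative in $Z$.

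Let $\Theta$ be a real function with bounded derivatives of orders one to three. Given the other variables, $U^{[j-1]}$ and $U^{[j]}$ have the same mean and covariance. So Taylor's formula gives
\begin{equation}\label{eq:tay}
\bigl|\EE\Theta(U^{[j]})-\EE\Theta(U^{[j-1]})\bigr|\le C_\Theta\sum_{i\in\{j-1,j\}}\EE\bigl|(\Delta_jU)^{[i]}\bigr|^q.
\end{equation}

To estimate the right-hand side, put $s=t/2$. We first note that for any continuous $\phi$ of linear growth, pointwise,
\begin{equation}\label{eq:rev}
|HT_s\phi|^2=\sum_i\Var_i(T_s\phi)\le(1-e^{-s})^{-1}\,T_s|\phi|^2.
\end{equation}
Indeed, $T_s\phi(x)$ is the integral of $\phi$ against the product of the measures $\nu_i=e^{-s}\delta_{x_i}+(1-e^{-s})\mu$. Let $\phi_i$ be the integral of $\phi$ against all of them except $\nu_i$. Then
\[
\Var_i(T_s\phi)\le\Var_\mu(\phi_i)\le(1-e^{-s})^{-1}\Var_{\nu_i}(\phi_i),
\]
and $\sum_i\Var_{\nu_i}(\phi_i)\le T_s|\phi|^2(x)$ by Bessel's inequality.

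Since $Hg=e^{-s}T_sHT_sf$, we have $\Delta_jU=T_sV$ with $V=\Delta_j(T_sf,\,e^{-s}HT_sf)$. The components of $\Delta_jHT_sf$ with $i=j$ vanish, and the others are components of $HT_s\Delta_jf$. So \eqref{eq:rev} gives $|V|^2\le CT_s|\Delta_jf|^2$.

We now use the contractivity of $T_s$ in the variables $x_{i+1},\dots,x_n$, Nelson's hypercontractivity \cite{Nel} in $Z$ (note that $q\le1+e^{2s}$), and the isometry. They yield
\[
\EE\bigl|(\Delta_jU)^{[i]}\bigr|^q\le\EE\bigl(\EE_1\cdots\EE_i|V|^2\bigr)^{q/2}\le\EE|V|^q\le C\EE|\Delta_jf|^q.
\]
Summing \eqref{eq:tay} over $j$ and using \eqref{eq:lind}, we get $\EE\Theta(U^{[n]})-\EE\Theta(U)=o(1)$.

We may take for $\Theta(u,H)$ a smooth compactly supported function of $u$, or of $HH^*$. The first choice shows that the L\'evy--Prokhorov distance between the laws of $g$ and $\tilde g$ tends to zero, as both families are tight. The second choice and Step~1 show that $h\coloneqq(\|D\tilde g\|_{\op}-1)_+$ tends to zero in probability. By hypercontractivity, $\|D\tilde g\|_q\le\|Hf\|_2\le\sqrt k$. Hence $\|h\|_2=o(1)$.

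\emph{Step 3: a Lipschitz modification.} Replace $\tilde g$ and $h$ by their conditional expectations given sufficiently many of the $Z_{i,l}$. This changes $\tilde g$ by $o(1)$ in $L^2$ and preserves the bounds $\|D\tilde g\|_{\op}\le1+h$ and $\|D\tilde g\|_2^2\le k$. So we may work on some $\RR^N$.

The smooth map $G=P_t\tilde g$ satisfies
\[
\EE|G-\tilde g|^2\le kt,\qquad\Var(G)\le k,\qquad\|DG\|_{\op}\le1+P_th.
\]
Mehler's formula and the Cauchy--Schwarz inequality give Wang's Harnack inequality \cite{Wan}:
\[
\bigl(P_th(z')\bigr)^2\le P_t(h^2)(z)\,\exp\bigl(|z-z'|^2/(e^{2t}-1)\bigr).
\]
Fix $r>0$ and let
\[
\Omega=\{P_t(h^2)\le\|h\|_2,\ |G-\EE G|\le r\}.
\]
The complement of $\Omega$ has Gaussian measure at most $o(1)+k/r^2$.

Let $z,z'\in\Omega$. If $|z-z'|\le2r$, the Harnack inequality shows that $\|DG\|_{\op}\le1+o(1)$ on the segment $[z,z']$, uniformly in $z$ and $z'$. If $|z-z'|>2r$, then $|G(z)-G(z')|\le|z-z'|$. So $G$ is $(1+o(1))$-Lipschitz on $\Omega$. By Kirszbraun's theorem it extends from $\Omega$ to $\RR^N$ with the same constant. Dividing the extension by that constant, we obtain a $1$-Lipschitz map.

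Collecting the errors, we see that the L\'evy--Prokhorov distance from $\nu$ to $\mathcal G_k(1)$ is at most $2(kt)^{1/3}+k/r^2$. Let $t\to0$ and $r\to\infty$.
\end{proof}

\subsection{Remarks on what remains open}

We have not settled the following three questions.
\begin{enumerate}
\item Our proof of Theorem~\ref{thm:limit} gives no useful rate. Is there an analogue of Corollary~\ref{cor:coupling} in $\RR^k$, with an error linear in $L_1$?
\item Can the factor $1+\kappa$ in Corollary~\ref{cor:sets} be replaced by $1$, with a bounded constant in front of $B_{1,2}$?
\item The Lata{\l}a--Oleszkiewicz inequality with parameter $r$ implies \eqref{eq:P}, so all our results apply under it. In view of \cite{BS}, one expects that the second level can then be reduced to a mixed $\ell_r$ ball of radius of order $(1+a^2+t^2)^{1/r}$, with the same exact first level.
\end{enumerate}

\end{document}
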